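\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tC}{\tilde{C}}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Alpha-invariants of surfaces]{Alpha-invariants of surfaces in projective three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth quintic surface whose $\alpha$-invariant is not computed by plane sections. Five was the last degree for which it was unknown whether Tian's conjecture holds for all smooth surfaces in $\bP^3$. We prove that a very general surface of degree five or six has $\alpha$-invariant $3/4$, and that the $\alpha$-invariant of a very general surface of degree $d$ is asymptotic to $2/\sqrt d$.
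\end{abstract}

\maketitle

Let $S\subset\bP^3$ be a smooth complex surface of degree $d$ and $H$ be a plane section. Tian's invariants of $(S,H)$ are given in terms of log canonical thresholds by
\begin{align*}
\alpha_n(S)=n\cdot\min_{D\in|nH|}\lct(S,D),\qquad\alpha(S)=\inf_{n\ge1}\alpha_n(S).
\end{align*}
The number $\alpha(S)$ is hard to determine, since it involves curves of every degree. Tian conjectured that $\alpha=\alpha_1$ for every smooth projectively normal variety (\cite[Conjecture 5.4]{T12}, see \cite[Conjecture 1.1]{ACS18}). For $S$ this is true when $d\le3$, the cubic case being due to Cheltsov \cite{Ch08}. Ahmadinezhad, Cheltsov and Schicho \cite{ACS18} proved it for $d=4$. They disproved it for some surfaces of degrees $6$ and $7$ and for general surfaces of degree $d\ge8$. They left two problems open, namely whether the conjecture fails for some quintic, and what $\alpha(S)$ is for a general surface of degree $d\ge5$. We begin with the answer to the first.

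\begin{theorem}\label{thm:example}
Let $d\ge5$ and let $G$ be a general form of degree $d-2$. Then the surface $S$ defined by
\begin{align*}
(x_0x_3-x_1^2-x_2^2)\,G+x_2^d-x_3^d=0
\end{align*}
is smooth, and $\alpha(S)\le\alpha_2(S)\le3/d<3/4=\alpha_1(S)$. Hence Tian's conjecture holds for all smooth surfaces of degree $d$ in $\bP^3$ iff $d\le4$.
\end{theorem}

We turn to the second problem. For $d\ge3$ one has $\alpha_1(S)\le3/4$, with equality for general $S$ \cite[Lemmata 3.1 and 3.2]{ACS18}. One also has $\alpha(S)\le2/\sqrt d$, because Riemann--Roch supplies effective $\bQ$-divisors $D\sim_\bQ H$ whose multiplicity at a given point exceeds any fixed number less than $\sqrt d$. We show that the first bound is attained in degrees five and six, and that the second is asymptotically sharp.

\begin{theorem}\label{thm:general}
Let $S\subset\bP^3$ be a very general surface of degree $d\ge5$.
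\begin{enumerate}
\item\label{itm:small}
If $d=5$ or $6$, then $\alpha(S)=\alpha_1(S)=3/4$.
\item\label{itm:large}
For every $d$,
\begin{align*}
\frac{2}{\sqrt d}\,(1-2d^{-1/3})\le\alpha(S)\le\frac{2}{\sqrt d}.
\end{align*}
\end{enumerate}
\end{theorem}

We do not obtain the exact value for $d\ge7$. For very general surfaces, Tian's conjecture is now undecided only in degree seven. Both parts of Theorem \ref{thm:general} rest on the following estimate.

\begin{theorem}\label{thm:curve}
Let $S\subset\bP^3$ be a very general surface of degree $d\ge5$ and $C\in|mH|$ be an integral curve with $m\ge2$. Then
\begin{align*}
\lct(S,C)>\frac{2}{\sqrt{dm(m+1)+2}}.
\end{align*}
\end{theorem}

\begin{remark}
We deform $C$ together with $S$, as in the genus estimates of Clemens \cite{Cl86}, Ein \cite{E88}, Xu \cite{X94} and Voisin \cite{V96}. Comparing the deformations in the directions $\ell A$ and $\ell'A$ for linear forms $\ell$, $\ell'$ is Xu's device. The genus bound of Coskun and Riedl \cite{CR19} amounts to $2\delta+m\le dm(m+1)$, where $\delta$ is the difference of the arithmetic and geometric genera of $C$. We show that $\ell$ and $\ell'$ can be required to vanish at any prescribed point of $C$. This brings the multiplicity at that point into the bound, see (\ref{eqn:global}).
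\end{remark}

We first collect the local facts to be used. Let $C$ be a reduced curve on a smooth surface $S$, with local equation $f$ and normalisation $\tC$. The partial derivatives of $f$ generate the ideal of an effective divisor $J$ on $\tC$, which we call the \textit{Jacobian divisor}. Let $\mu_R$ denote the multiplicity of the strict transform of $C$ at a proper or infinitely near point $R$. Such a point is \textit{satellite} if it lies on two exceptional curves, and \textit{free} otherwise. Then
\begin{align}\label{eqn:degJ}
\deg J=\sum_{R\text{ free}}\mu_R(\mu_R-1)+\sum_{R\text{ satellite}}\mu_R^2.
\end{align}
Indeed, $J$ is the sum of the conductor, of degree $\sum_R\mu_R(\mu_R-1)$, and the ramification divisor of $\tC\to S$. A branch of multiplicity $e$ contributes $e-1$ to the latter, and by the proximity relations this is the sum of its multiplicities at satellite points. See \cite{Ca00} for these notions.

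By a theorem of Kawakita \cite[Theorem 1]{K17}, a divisor which computes the minimal log discrepancy of a log canonical pair at a smooth surface point is the exceptional divisor of a weighted blow-up. For thresholds of curves, the existence of such a divisor in analytic coordinates goes back to Var\v{c}enko \cite[Theorem 6.40]{KSC04}. We use it in the following form.

\begin{lemma}\label{lem:local}
Let $P\in C$ be a point of multiplicity $\mu$ such that $\lambda=1/\lct_P(S,C)>1$. Then there exist local parameters $u$, $w$ at $P$ and coprime positive integers $a\le b$ such that the exceptional divisor $E$ of the weighted blow-up with $\wt(u,w)=(a,b)$ satisfies
\begin{align}\label{eqn:order}
\ord_EC=\lambda(a+b)\le\mu b.
\end{align}
Moreover, for every $i\ge0$,
\begin{align}\label{eqn:local}
\deg J+i\mu\ge\lambda\Bigl(2\lambda+i-1+(\lambda-1)\frac ba+(\lambda+i)\frac ab\Bigr).
\end{align}
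\end{lemma}

\begin{proof}
The pair $(S,\lambda^{-1}C)$ has minimal log discrepancy zero at $P$, since it is klt on a punctured neighbourhood. Kawakita's theorem yields $E$ with $N=\ord_EC=\lambda(a+b)$. Some monomial of degree $\mu$ in $u$, $w$ occurs in $f$, so $N\le\mu b$.

The part of $J$ over $P$ has degree equal to the local intersection number of $f$ and a general linear combination $h$ of $f_u$, $f_w$. One has $\ord_Eh\ge N-b$. Pulling back by the covering $u=u_1^a$, $w=w_1^b$ of degree $ab$, we find that $\deg J\ge N(N-b)/(ab)$. Therefore $\deg J+i\mu\ge N(N-b+ia)/(ab)$, which is (\ref{eqn:local}).
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:example}}]
Write $Q=x_0x_3-x_1^2-x_2^2$ and $\Pi=x_2^d-x_3^d$, and let $Z$ be the quadric $Q=0$. The intersection $S\cap Z$ consists of the $d$ smooth conics cut out on $Z$ by the planes $x_2=\zeta x_3$ with $\zeta^d=1$. They meet one another only at $P=[1:0:0:0]$. At any other point of these conics, the differentials of $Q$ and $\Pi$ are independent, so $S$ is smooth and is not tangent to $Z$. The surface $S$ is smooth at $P$ since $G(P)\neq0$, and is smooth outside $Z$ by Bertini's theorem.

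Set $x_0=1$. Then $x_1$, $x_2$ are local parameters of $S$ at $P$, and $x_3|_S$ has order at least two. For $\wt(x_1,x_2)=(1,2)$, the function $Q|_S=-\Pi/G$ has weighted order at least $2d$. Thus $\lct(S,Z|_S)\le3/(2d)$ and $\alpha_2(S)\le3/d$.

A singularity of type $A_k$ has threshold $1/2+1/(k+1)$. Since $\alpha_1(S)\le3/4$, it remains to show that all singularities of plane sections of $S$ are of type $A_1$, $A_2$ or $A_3$. For a point $R$ on a plane $\Lambda$, call $G$ \textit{bad} at $(R,\Lambda)$ if $S\cap\Lambda$ has any other singularity at $R$. The only section singular at $P$ is that by $x_3=0$, and it has a node there. We divide the pairs with $R\neq P$ into families, and check that in each family the codimension of the bad $G$ exceeds the dimension of the family.

Suppose that $R\notin Z$. These pairs form a family of dimension $5$. Expand the local equation $f=(G+\Pi/Q)|_\Lambda$ as $\sum_kf_k$ in affine coordinates centred at $R$, where $f_k$ is homogeneous of degree $k$. Since $d-2\ge3$, we can vary the ten coefficients of $f_0,\ldots,f_3$ freely while keeping $f_4$ fixed. The jets with $f_0=f_1=f_2=0$ depend on four parameters. Every other bad jet has the form
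\begin{align*}
t^2+c_1s^2t+c_2st^2+c_3t^3,\qquad c_1^2=4c,
\end{align*}
where $t$ is a non-zero linear form, $s$ is any chosen complementary one, and $c$ is the coefficient of $s^4$ in $f_4$. These jets also depend on four parameters, two for $t$ and one each for $c_2$, $c_3$. Hence the bad $G$ have codimension at least $6$.

Suppose that $R\neq P$ lies on one of the conics and that $S\cap\Lambda$ is singular at $R$. Then $\Lambda$ contains the tangent line to the conic at $R$ and is not tangent to $Z$ at $R$. Take local coordinates $q$, $s$ on $\Lambda$ with $q=Q|_\Lambda$. The equation of $S\cap\Lambda$ is
\begin{align*}
f=qg+\pi(s),
\end{align*}
where $\pi$ is the restriction of $\Pi$ to $Z\cap\Lambda$, and the $2$-jet of $g$ varies freely with $G$.

If $\Lambda$ is the plane of the conic, then $\pi=0$ and the family of pairs has dimension $1$. A bad $G$ makes $g|_{q=0}$ vanish to order at least two, which is two conditions.

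Otherwise the family has dimension $2$, and $\pi$ has order exactly two, this being the intersection number at $R$ of $\Lambda$ and the conic. A bad $G$ satisfies three conditions: $f$ is singular, its quadratic part is degenerate, and its cubic part vanishes on the kernel of the quadratic part. They determine successively the coefficients of $1$, $q$ and $q^2$ in $g$. Hence the codimension is at least $3$.
\end{proof}

From now on $S$ is very general of degree $d\ge5$. By the Noether--Lefschetz theorem, every curve on $S$ is cut out by a form. Since log canonicity is preserved by convex combinations,
\begin{align}\label{eqn:integral}
\alpha(S)=\inf\{m\cdot\lct(S,C)\mid m\ge1,\ C\in|mH|\text{ integral}\}.
\end{align}

Fix an integral curve $C\in|mH|$ with $m\ge2$ and a point $P\in C$ of multiplicity $\mu$. The curve $C$ lies in no plane, and intersecting it with the tangent plane to $S$ at $P$ gives
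\begin{align}\label{eqn:tangent}
2\mu\le dm.
\end{align}
Let $S$ be defined by $F$, and $C$ be cut out on $S$ by a form $V$ of degree $m$. We take affine coordinates $x$, $y$, $z$, general subject to the conditions that $P$ is the origin and that $z=0$ is the tangent plane at $P$. Then $V_z\neq0$, the singular points of $C$ lie in the affine chart, and $F_z$ vanishes neither at them nor at $P$. We set
\begin{align*}
n=V_z/F_z.
\end{align*}
Near these points $x$, $y$ are coordinates on $S$, and $f=V|_S$ has derivatives $f_x=V_x-nF_x$ and $f_y=V_y-nF_y$.

We identify the forms of degree $k$ with the space $\cP_k$ of polynomials of degree at most $k$ in $x$, $y$, $z$, and write $W_k\subset\cP_k$ for the space of homogeneous ones of degree $k$. On $\tC$, let $L$ be the pull-back of the plane at infinity and $M$ be the divisor defined by the maximal ideal of $P$. Their degrees are $dm$ and $\mu$. For a divisor $D$ on $\tC$, we regard $\Gamma(D)=H^0(\cO_{\tC}(D))$ as a space of rational functions. The sheaf $\cO_{\tC}(k(L-M))$ is generated by $W_k$.

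\begin{lemma}\label{lem:deform}
There exist linear maps $\cP_d\to\cP_m$, $G\mapsto\sigma_G$ and $\cP_d\to\bC^2$, $G\mapsto\xi_G$ such that $e_G=\sigma_G-nG$ has the following properties.
\begin{enumerate}
\item\label{itm:J}
On $\tC$, it vanishes along $J$.
\item\label{itm:JM}
If $\xi_G=0$, then it vanishes along $J+M$.
\item\label{itm:mult}
Its restriction to $S$ has order at least $\mu-1$ at $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $m$, consider the space of all triples $(F,V,P)$ such that $F$ defines a smooth surface, $V$ cuts out an integral curve on it, and $P$ lies on this curve. By generic smoothness and noetherian induction, it is a finite union of smooth locally closed subvarieties $B$ such that
\begin{enumerate}
\item[(a)]
the multiplicity at the marked point is constant on $B$,
\item[(b)]
the curves admit a simultaneous normalisation over $B$, on which the inverse image of the marked section is a divisor with support \'etale over $B$, and
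\item[(c)]
the projection $B\to\cP_d$ is either smooth or not dominant.
\end{enumerate}
As $F$ is very general, our triple lies in some $B$ which is smooth over $\cP_d$. Choose a linear section of the tangent map of $B\to\cP_d$ at the triple. It assigns to $G$ a first-order variation $\sigma_G$ of $V$, and one $\xi_G=(\xi_1,\xi_2)$ of the coordinates $x$, $y$ of the marked point.

Near a point of the support of $J+M$, lift this tangent vector to a vector field $\eta$ on the normalised family, tangent to the support of the divisor in (b). Differentiating the two equations of the curve gives $G+dF(\eta)=0$ and $\sigma_G+dV(\eta)=0$ on $\tC$. Hence
\begin{align*}
e_G=-(dV-n\,dF)(\eta)=-f_x\eta(x)-f_y\eta(y),
\end{align*}
which proves (\ref{itm:J}). By the tangency of $\eta$, the functions $\eta(x)-\xi_1$ and $\eta(y)-\xi_2$ vanish along $M$. This proves (\ref{itm:JM}).

Over the dual numbers, $V+\epsilon\sigma_G$ restricts to $f+\epsilon e_G$ on the surface $F+\epsilon G=0$, in the coordinates $x$, $y$. By (a) it belongs to $(x-\epsilon\xi_1,y-\epsilon\xi_2)^\mu$, and (\ref{itm:mult}) follows.
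\end{proof}

For $\ell,\ell'\in W_1$ and $A\in W_{k-1}$ with $k\le d$, we define a function on $\tC$ by
\begin{align*}
s(\ell,\ell';A)=\ell\sigma_{\ell'A}-\ell'\sigma_{\ell A}=\ell e_{\ell'A}-\ell'e_{\ell A}.
\end{align*}
The first expression bounds its poles and the second exhibits zeros, so that
\begin{align}\label{eqn:section}
s(\ell,\ell';A)\in\Gamma((m+1)L-J-M).
\end{align}

\begin{lemma}\label{lem:nonzero}
If $\deg J>dm^2$, then $s(\ell,\ell';A)\neq0$ for some $\ell,\ell'\in W_1$ and $A\in W_{k-1}$ with $3\le k\le d$.
\end{lemma}

\begin{proof}
Suppose that all of these functions vanish. For a monomial $G$ of degree $k$ with $3\le k\le d$, the function $\sigma_G/G$ on $\tC$ is then unchanged when one factor of $G$ is replaced by another variable. Thus there exists a rational function $\rho_k$ such that $\sigma_G=\rho_kG$ for all $G\in W_k$.

Let $3\le k<d$. For $\ell\in W_1$ and $A\in W_k$, one has
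\begin{align*}
\ell A(\rho_k-\rho_{k+1})=\ell\sigma_A-\sigma_{\ell A}=\ell e_A-e_{\ell A}\in\Gamma((m+1)L-J).
\end{align*}
It follows that $\rho_k-\rho_{k+1}\in\Gamma((m+1)L-J-(k+1)(L-M))$. This divisor has degree less than $dm-4(dm-\mu)$, which is negative by (\ref{eqn:tangent}). So all the $\rho_k$ equal one function $\rho$.

From $\rho W_d\subset\Gamma(mL)$ we obtain $\rho\in\Gamma((m-d)L+dM)$. From $(\rho-n)G=e_G$ for $G\in W_3$, we see that $\rho-n$ is a section of $\cO_{\tC}(3M-J)$ near the support of $J+M$. Since $F_x\in\cP_{d-1}$ vanishes at $P$, these two facts give
\begin{align*}
V_x-\rho F_x=f_x-(\rho-n)F_x\in\Gamma((m-1)L-J+2M).
\end{align*}
This divisor has degree less than $2\mu-dm\le0$. Hence $V_x=\rho F_x$ on $\tC$, and likewise $V_y=\rho F_y$. The form $dV-\rho\,dF$ pulls back to zero on $\tC$ while $dz$ does not, so $V_z=\rho F_z$ as well. Then the surfaces defined by $F$ and $V$ are tangent at a general point of $C$, which is impossible since $C$ is reduced.
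\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:curve}}]
For every $P\in C$, we have
\begin{align}\label{eqn:global}
\deg J+\mu\le dm(m+1).
\end{align}
This follows from (\ref{eqn:tangent}) when $\deg J\le dm^2$, and otherwise from (\ref{eqn:section}) and Lemma \ref{lem:nonzero}.

We may assume that $\lambda=1/\lct(S,C)>1$, and we take $P$ at which the threshold is attained. Then (\ref{eqn:local}) for $i=1$ gives
\begin{align*}
\deg J+\mu\ge2\lambda^2+2\lambda\sqrt{\lambda^2-1}>4\lambda^2-2.
\end{align*}
Together with (\ref{eqn:global}), this proves the theorem.
\end{proof}

Sections by quadrics and cubics are treated by counting parameters.

\begin{lemma}\label{lem:low}
Let $C\in|mH|$ be integral.
\begin{enumerate}
\item
If $m=2$, then $\lct(S,C)\ge2/5$.
\item
If $m=3$ and $d\ge6$, then $\lct(S,C)\ge1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the bound fails at $P$, and take $u$, $w$, $a$, $b$ as in Lemma \ref{lem:local}. Then $\ord_Ef>3a+2b$ if $m=2$, and $\ord_Ef>2a+4b$ if $m=3$. Hence $f$ belongs to the ideal
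\begin{align*}
\fb=(w^3)+\fm^6\quad(m=2),\qquad\fb=(w^5)+\fm^7\quad(m=3)
\end{align*}
of $\bC[[x,y]]$, where $\fm=(x,y)$. The first has colength $15$ and is determined by $(w)+\fm^4$, which depends on three parameters. The second has colength $25$ and is determined by $(w)+\fm^3$, which depends on two. Write $S$ near $P$ as a graph $z=g=\sum_{k\ge2}g_k(x,y)$, with $g_k$ homogeneous of degree $k$.

Assume that the surface $V=0$ is smooth at $P$. It is tangent to $S$, so it is a graph $z=h(x,y)$, and $C$ is defined by $g-h$ on either surface. Thus the restriction of $F$ to $V=0$ lies in $\fb$. For given $(V,P,\fb)$, this is $15$, respectively $25$, independent linear conditions on $F$, because $\fm^{d+1}\subset\fb$. With $V$ taken up to a scalar, these data depend on only $9+2+3=14$, respectively $19+2+2=23$, parameters. So this case does not occur for a general $F$.

Assume that $V=0$ is singular at $P$. Since $f\in\fm^3$, the quadratic part of $V$ is $z\ell$ for some $\ell\in W_1$. As $z$ does not divide $V$, we must have $m=3$. Write
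\begin{align*}
V=z\ell+c_0+c_1z+c_2z^2+c_3z^3,\qquad\ell=\ell_0+\gamma z,
\end{align*}
where $\gamma\in\bC$ and $\ell_0$, $c_i$ are forms in $x$, $y$ of degrees $1$, $3-i$. The terms of degrees three and four in $f=V(x,y,g)$ vanish, that is,
\begin{align*}
\ell_0g_2+c_0=0,\qquad\ell_0g_3+(c_1+\gamma g_2)g_2=0.
\end{align*}
Here $c_0\neq0$ because $z$ does not divide $V$, so $\ell_0\neq0$. The terms of degrees five and six in $f$ involve $g_4$ and $g_5$ for the first time through $\ell_0g_4$ and $\ell_0g_5$. Therefore $(g_2,\ldots,g_5)\in\bC^{18}$ is determined by $\ell$, by $g_2$, by $(c_1,c_2,c_3)$ and by $f$ modulo $\fm^7$. After $V$ is rescaled, these depend on $2+3+6+5=16$ parameters. They are subject to the non-trivial condition that $\ell_0$ divides $(c_1+\gamma g_2)g_2$. So $(g_2,\ldots,g_5)$ lies in a subset of codimension at least $3$.

For a given point and a plane through it, tangency imposes three conditions on $F$, after which $F\mapsto(g_2,\ldots,g_5)$ is a submersion. This makes six conditions in all, whereas the point and the plane depend on five parameters. So this case does not occur either.
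\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:general}(\ref{itm:small})}]
By (\ref{eqn:integral}), it suffices to show that $m\cdot\lct(S,C)\ge3/4$ for every integral $C\in|mH|$. This holds for $m=1$ since $\alpha_1(S)=3/4$, and for $m=2$ by Lemma \ref{lem:low}. If $d=5$ and $m\ge3$, then Theorem \ref{thm:curve} gives
\begin{align*}
m\cdot\lct(S,C)>\frac{2m}{\sqrt{5m^2+5m+2}}\ge\frac{6}{\sqrt{62}}>\frac34.
\end{align*}
This settles the quintic case.

Let $d=6$. By Lemma \ref{lem:low} we may assume that $m\ge4$. Suppose that $\lambda=1/\lct_P(S,C)>4m/3$ at some point $P$, and take $E$, $a$, $b$ as in Lemma \ref{lem:local}. Since $\lambda>16/3$, we have $\lambda(\lambda-1)\ge(\lambda-1)^2$ and $(\lambda-1)(\lambda+2)\ge(\lambda+1/4)^2$. Hence (\ref{eqn:local}) for $i=0,2$ gives
\begin{align}\label{eqn:six}
\deg J\ge4\lambda^2-3\lambda>6m^2,\qquad\deg J+2\mu\ge4\lambda^2+\tfrac32\lambda>6m(m+1).
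\end{align}
Moreover $b<2a$. For otherwise (\ref{eqn:local}) for $i=1$ would give
\begin{align*}
\deg J+\mu\ge\lambda(9\lambda-3)/2>8m^2-2m\ge6m(m+1),
\end{align*}
contrary to (\ref{eqn:global}).

We shall use two identities which follow from the definition of $s$. For $\ell_1,\ell_2,\ell_3\in W_1$, summing over cyclic permutations of the indices,
\begin{align}\label{eqn:cyclic}
\sum\ell_3\,s(\ell_1,\ell_2;A)=0,\qquad\sum s(\ell_1,\ell_2;\ell_3A')=0.
\end{align}
By Lemma \ref{lem:nonzero}, there exists $3\le k\le6$ such that
\begin{align*}
K=\{A\in W_{k-1}\mid s(\ell,\ell';A)=0\text{ for all }\ell,\ell'\in W_1\}
\end{align*}
is a proper subspace of $W_{k-1}$. Its codimension is at most two. Indeed, suppose that $\xi_{zA}=0$. Since $z$ vanishes along $2M$, Lemma \ref{lem:deform} shows that $s(x,z;A)$ and $s(y,z;A)$ belong to $\Gamma((m+1)L-J-2M)$, which is zero by (\ref{eqn:six}). Then $s(x,y;A)=0$ by (\ref{eqn:cyclic}), so $A\in K$.

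Choose $A''\in W_{k-3}$ with $W_2A''\not\subset K$, and consider the non-zero symmetric bilinear map
\begin{align*}
\psi\colon W_1\times W_1\to W_{k-1}/K,\qquad\psi(\ell,\ell')=\ell\ell'A''.
\end{align*}
There exists $\ell\in W_1$ for which $\psi(\ell,\cdot)$ has rank exactly one. This is clear if the values of $\psi$ span a line. Otherwise $\psi$ defines a pencil of quadratic forms on the quotient of $W_1$ by $\{\ell\mid\psi(\ell,\cdot)=0\}$, and one takes a non-zero vector in the kernel of a degenerate member. Set $A'=\ell A''$, and choose a basis $\ell_1,\ell_2,\ell_3$ of $W_1$ such that $\ell_1A',\ell_2A'\in K$ and $A=\ell_3A'\notin K$. By (\ref{eqn:cyclic}),
\begin{align*}
s(\ell_1,\ell_2;A)=0,\qquad\ell_1s(\ell_2,\ell_3;A)=\ell_2s(\ell_1,\ell_3;A)\neq0.
\end{align*}
Thus $\Gamma((m+1)L-J-M)$ contains two non-zero elements with ratio $\ell_1/\ell_2$.

The surface $S$ contains no line, so the pencil spanned by $\ell_1$, $\ell_2$ has six base points $P=P_1,\ldots,P_6$ on $S$, possibly infinitely near. They are free, since a general member of the pencil is smooth at its base points. The function $\ell_1/\ell_2$ on $\tC$ has degree $6m-\sum_i\mu_{P_i}$, and this cannot exceed $\deg((m+1)L-J-M)$. In other words,
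\begin{align}\label{eqn:theta}
\Theta:=\deg J-\sum_{i=2}^6\mu_{P_i}\le6m^2.
\end{align}

We now contradict (\ref{eqn:theta}) by means of (\ref{eqn:degJ}). Each $P_i$ with $i\ge2$ contributes $\mu_{P_i}(\mu_{P_i}-2)\ge-1$ to $\Theta$, so
\begin{align}\label{eqn:crude}
\Theta\ge\mu^2-\mu-5.
\end{align}
As $4\lambda^2-2\lambda-5>6m^2$, it follows that $\mu<2\lambda$. Then $a\mu<\ord_EC\le b\mu$ by (\ref{eqn:order}), so $t=b/a-1$ satisfies $0<t<1$.

Let $P=R_1,\ldots,R_r$ be the centres of the ordinary blow-ups which lead to $E$. Write $\mu_i=\mu_{R_i}$, and let $w_i$ be the order along $E$ of the maximal ideal of $R_i$. These orders are given by the Euclidean algorithm for $(a,b)$. As $a<b<2a$, the point $R_2$ is free, $R_3,\ldots,R_r$ are satellite, and
\begin{align*}
w_1=a,\qquad w_2=b-a,\qquad\sum_iw_i^2=ab,\qquad\sum_iw_i\mu_i=\ord_EC.
\end{align*}
In particular $\mu_2\ge1$, since $\ord_EC>a\mu$. The points in $\{R_2,P_2,\ldots,P_6\}$ contribute to $\Theta$ at least $\mu_2^2-2\mu_2-4$ if $R_2$ is a base point, and at least $\mu_2^2-\mu_2-5$ if not. In both cases,
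\begin{align*}
\Theta\ge\mu^2-\mu-5+X,\qquad X=(\mu_2-1)^2+\sum_{i\ge3}\mu_i^2.
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{align}\label{eqn:CS}
X\ge\frac{(\ord_EC-a\mu-(b-a))^2}{ab-a^2}=\frac{((\lambda-1)t+2\lambda-\mu)^2}{t}\ge4(\lambda-1)(2\lambda-\mu).
\end{align}
Consequently
\begin{align*}
\Theta\ge(\mu-2\lambda+3/2)^2+4\lambda^2-2\lambda-29/4,
\end{align*}
which exceeds $6m^2$ when $m\ge5$.

There remains $m=4$, for which $\Theta\le96$. Then $\mu\le10$ by (\ref{eqn:crude}), so the last two terms in (\ref{eqn:CS}) decrease when $\lambda$ is replaced by $16/3$. The last term gives $\Theta>(\mu-55/6)^2+96-5/36$, which forces $\mu=9$. Now (\ref{eqn:order}) reads $\lambda(2+t)\le9(1+t)$, whence $t>5/11$. The function $(13t+5)^2/(9t)$ is increasing for $t\ge5/13$, so (\ref{eqn:CS}) gives $X>320/11>29$. Hence $\Theta\ge67+X>96$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:general}(\ref{itm:large})}]
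Only the lower bound has to be proved. We first show by induction on $m$ that if $36m^3\le d$, then every member of $|mH|$ has multiplicity at most $3m^{5/2}$ at every point. For $m=1$ the multiplicity is at most two, since $\alpha_1(S)=3/4$. The bound is superadditive in $m$, so it suffices to treat an integral curve $C$ with $m\ge2$.

Let $k=\lfloor2m^{3/2}\rfloor\le d$. The polynomials in $x$, $y$ of degree at most $k$ form a space of dimension greater than $2m^3\ge\dim\cP_m$. Hence one of them, say $G\neq0$, has $\sigma_G=0$. Then $e_G=-nG$, and Lemma \ref{lem:deform}(\ref{itm:mult}) shows that $V_z|_S$ has order at least $\mu-1-k$ at $P$. On the other hand, $V_z$ defines a member of $|(m-1)H|$, because it is non-zero and $m-1<d$. By induction,
\begin{align*}
\mu\le3(m-1)^{5/2}+k+1\le3(m-1)m^{3/2}+3m^{3/2}=3m^{5/2}.
\end{align*}

Now let $C\in|mH|$ be any integral curve. If $m=1$, then $\lct(S,C)\ge3/4$, which exceeds the required bound. If $36m^3\le d$, then, the threshold being at least the reciprocal of the largest multiplicity,
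\begin{align*}
m\cdot\lct(S,C)\ge\frac{1}{3m^{3/2}}\ge\frac{2}{\sqrt d}.
\end{align*}
If $m\ge2$ and $36m^3>d$, then Theorem \ref{thm:curve} and $dm\ge10$ give
\begin{align*}
m\cdot\lct(S,C)>\frac{2}{\sqrt d}\Bigl(1+\frac{6}{5m}\Bigr)^{-1/2}\ge\frac{2}{\sqrt d}\Bigl(1-\frac{3}{5m}\Bigr)>\frac{2}{\sqrt d}\,(1-2d^{-1/3}).
\end{align*}
The assertion follows from (\ref{eqn:integral}).
\end{proof}

We close with a consequence for the Seshadri constant $\varepsilon(H;P)=\inf_{C\ni P}(H\cdot C)/\mult_PC$, which is at most $\sqrt d$. At a very general point it is at least $\lfloor\sqrt d\rfloor$ by Steffens \cite{St98}; see \cite{Cao26} and \cite{R26} for recent work on maximal values at very general points. The bound below holds at the special points as well.

\begin{proposition}
Let $S\subset\bP^3$ be a very general surface of degree $d\ge5$. Then $\varepsilon(H;P)\ge\sqrt d-2d^{1/6}$ for every $P\in S$.
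\end{proposition}

\begin{proof}
A curve $C$ through $P$ belongs to $|mH|$ for some $m$, and
\begin{align*}
\alpha(S)\le m\cdot\lct(S,C)\le2m/\mult_PC.
\end{align*}
Hence $(H\cdot C)/\mult_PC\ge d\,\alpha(S)/2$, and Theorem \ref{thm:general}(\ref{itm:large}) applies.
\end{proof}

\end{document}
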